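\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{The topology of square-free initial ideals of prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse Gr\"obner basis problem for Stanley-Reisner ideals up to
subdivision. Every pseudomanifold of dimension at least two has a subdivision
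whose Stanley-Reisner ideal is an initial ideal of a homogeneous prime ideal.
If embedded components are admitted, then the same holds for exactly the pure
and strongly connected complexes. We also find an obstruction in top homology
which shows that embedded components cannot always be avoided. As an
application we realize every compact connected triangulated manifold of
dimension at least two by a graded domain with straightening laws.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the polyhedra to which an irreducible projective variety
can degenerate. A square-free initial ideal of a homogeneous prime ideal is
the Stanley-Reisner ideal of a simplicial complex, and we ask what the
topology of this complex can be. Our main result shows that for manifolds
connectedness is the only restriction.

To be more precise, let $K$ be a field and let $P$ be a homogeneous prime
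ideal in a standard graded polynomial ring over $K$. The radical of an initial
ideal $\ini_<(P)$ is the Stanley-Reisner ideal $I_\Delta$ of a simplicial
complex $\Delta$. Kalkbrener and Sturmfels \cite{KS} proved that $\Delta$ is
pure and \emph{strongly connected}: any two facets are joined by a sequence of
facets in which consecutive members share a ridge. The inverse Gr\"obner basis
problem asks which monomial ideals arise from prime ideals. We consider it
without passing to radicals, but we allow $\Delta$ to be subdivided.

Call a ridge \emph{ordinary} if it lies in exactly two facets. Call a pure
complex \emph{ordinarily connected} if the sequences above can be chosen to
cross only ordinary ridges. Pseudomanifolds, with or without boundary, have
this property.

\begin{thm}\label{main}
Let $\Delta$ be a pure and strongly connected simplicial complex of dimension
$n\ge 2$. There is a subdivision $\Delta'$ of $\Delta$ such that for every
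field $K$ there exist a homogeneous prime ideal $P$ and a monomial order $<$
with the following properties.
\begin{enumerate}
\item[(i)] The intersection of the minimal primary components of $\ini_<(P)$
is $I_{\Delta'}$.
\item[(ii)] If $\Delta$ is ordinarily connected, then $\ini_<(P)=I_{\Delta'}$.
\end{enumerate}
\end{thm}

Purity and strong connectedness are invariant under subdivision. In dimension
at least two, part (i) and \cite{KS} therefore determine the polyhedra of the
generically reduced Gr\"obner degenerations of irreducible varieties. Part
(ii) does the same for reduced degenerations among the complexes in which no
ridge lies in more than two facets. Strong connectedness is not sufficient in
(ii), because of the following new restriction.

\begin{thm}\label{obstruction}
Let $P$ be a homogeneous prime ideal with $\ini_<(P)=I_\Delta$, and let
$n=\dim\Delta\ge1$. There is a vertex of $\Delta$ which lies in the support of
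every non-zero $n$-cycle of $\Delta$ with coefficients in $K$.
\end{thm}

The two theorems leave a gap for complexes which are not ordinarily connected;
see Remark \ref{gap}.

The proof of Theorem \ref{main} starts by cutting $\Delta$ open to a ball. We
realize this ball as a convex lattice polytope whose proper faces are
unimodular simplices. Any two faces of the same dimension are then isomorphic
as lattice polytopes, so that the cuts can be repaired on the associated toric
variety without destroying its irreducibility. A regular unimodular
triangulation which respects the gluing gives the degeneration.

Let us describe the related work. On the level of radicals the inverse problem
was raised in \cite{KS}. Taylor \cite{Ta} solved it for Cohen-Macaulay ideals
of codimension two, and reports an earlier result of Dalbec on skeleta of
simplices. Square-free initial ideals of toric ideals correspond to regular
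unimodular triangulations of polytopes \cite{St}, so they only give balls. For
smooth varieties Constantinescu, De Negri and Varbaro \cite{CDV} conjectured
that only acyclic Cohen-Macaulay complexes occur. Individual prime ideals with
a square-free initial ideal which is not Cohen-Macaulay appear in \cite{Te},
in characteristic two, and in \cite{CV}. Hibi and Qureshi \cite{HQ} recently
turned the latter example into a graded domain with straightening laws.

Several of our tools are classical. Toric varieties glued to themselves are
familiar from degenerations of abelian varieties \cite{Al}, and Kapovich
\cite{Ka} used a single polyhedron with paired faces to construct irreducible
surfaces with prescribed fundamental group. We need the theorem of Knudsen,
Mumford and Waterman \cite{KKMS} in its form for complexes which are not
embedded in a vector space. The comparison of weights in Lemma \ref{leading}
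is the convexity argument with which Brun and R\"omer \cite{BR} extended the
correspondence of \cite{St} to toric complexes. Theorem \ref{obstruction}
rests on the theorem of Conca and Varbaro \cite{CV}.

Section \ref{prerequisites} collects the results we use. In Section
\ref{unfoldings} we construct the polytope, and in Section \ref{ring} we prove
Theorem \ref{main}. Section \ref{cycles} contains the proof of Theorem
\ref{obstruction}, and Section \ref{manifolds} the applications.

\section{Prerequisites}\label{prerequisites}
Simplicial complexes are finite, and we identify a face with the corresponding
simplex of the geometric realization $|\Delta|$. In a pure complex of
dimension $n$ the \emph{facets} and \emph{ridges} are the faces of dimension
$n$ and $n-1$. We write $\sd\Delta$ for the barycentric subdivision and $c_F$
for the barycenter of a face $F$. A real function on the vertices is extended
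to $|\Delta|$ affinely on each simplex.

Let $T$ be a triangulation of an $n$-polytope and let $f$ be a function on its
vertices. For a facet $G$ of $T$ let $\lambda_G$ be the affine function which
agrees with $f$ on $G$. We call $f$ \emph{strictly convex on $T$} if
$\lambda_G(v)<f(v)$ for all facets $G$ and all vertices $v\notin G$. It
suffices to check one such inequality for each interior ridge, with $G$ one of
the adjacent facets and $v$ the remaining vertex of the other one
\cite[Section 2.3]{DRS}.

A lattice simplex with vertices $v_0,\dots,v_k\in\Z^n$ is \emph{unimodular} if
the vectors $(1,v_i)$ are part of a basis of $\Z^{n+1}$. Equivalently, they are
linearly independent modulo every prime number.

Suppose that every facet of a pure $n$-dimensional complex $\Sigma$ is
affinely identified with a lattice $n$-simplex in $\R^n$ whose proper faces are
unimodular. On a proper face the points of $\frac1\nu\Z^n$ are those with
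barycentric coordinates in $\frac1\nu\Z$. Hence the lattices of two facets
agree on their intersection, and $\Sigma$ is a compact polyhedral complex with
integral structure in the sense of \cite{KKMS}. For such a complex
\cite[Chapter III, Theorem 4.1]{KKMS} reads as follows.

\begin{thm}[Knudsen, Mumford, Waterman]\label{kmw}
There exist an integer $\nu\ge1$, a simplicial subdivision $\Sigma'$ of
$\Sigma$ and a function $h$ on the vertices of $\Sigma'$ with the following
property. On every facet of $\Sigma$ the induced triangulation is unimodular
with respect to $\frac1\nu\Z^n$, and $h$ is strictly convex on it.
\end{thm}

Let $S=K[x_u\colon u\in V]$ with maximal graded ideal $\mm$, and let $H(M,k)$
denote the Hilbert function of a graded $S$-module $M$. A function $\omega$
from $V$ to the positive integers assigns a weight to every monomial, and
$\ini_\omega(f)$ is the sum of the terms of $f$ of largest weight. Every
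initial ideal $\ini_<(I)$ is of the form $\ini_\omega(I)$ \cite{St}.

We write $\widetilde I\subset S[t]$ for the homogenization of $I$ with respect
to $\omega$, where $t$ has weight one and degree zero. Then $t$ is a non-zero
divisor on $S[t]/\widetilde I$, the quotient by $t$ is $S/\ini_\omega(I)$, and
after inverting $t$ a rescaling of the variables takes $\widetilde I$ to
$IS[t,t^{-1}]$ \cite[Section 15.8]{Ei}. In particular $\widetilde I$ is prime
if $I$ is prime.

\begin{thm}[Conca, Varbaro \cite{CV}]\label{cv}
If $I\subset S$ is homogeneous and $\ini_<(I)$ is square-free, then
$H^i_\mm(S/I)$ and $H^i_\mm(S/\ini_<(I))$ have the same Hilbert function for
every $i$.
\end{thm}

\section{Unfoldings of a simplicial complex}\label{unfoldings}
In this section $\Delta$ is pure and strongly connected of dimension $n\ge2$,
and $\Sigma=\sd\Delta$.

\begin{defn}\label{unfolding}
An \emph{unfolding} of $\Sigma$ consists of a simplicial $n$-polytope
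$\Pi\subset\R^n$, a triangulation $B$ of $\Pi$, a simplicial map
$\varphi\colon B\to\Sigma$ and a function $w$ on the vertices of $\Sigma$ such
that:
\begin{enumerate}
\item[(i)] $\varphi$ is injective on every simplex and induces a bijection
between the facets of $B$ and of $\Sigma$,
\item[(ii)] the faces of $B$ are its facets, its interior ridges and the
proper faces of $\Pi$,
\item[(iii)] $w\circ\varphi$ is strictly convex on $B$.
\end{enumerate}
The unfolding is \emph{ordinary} if $\varphi$ maps interior ridges to ordinary
ridges. It is \emph{integral} if all ridges of $B$ are unimodular lattice
simplices.
\end{defn}

The boundary of $\Pi$ is glued in an arbitrary pattern, and by (iii) a convex
function has to descend along this gluing. The next lemma makes this possible.

\begin{lem}\label{order}
There are a function $w$ on the vertices of $\Sigma$, an ordering
$G_1,\dots,G_N$ of its facets and indices $\pi(j)<j$ for $j>1$ such that:
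\begin{enumerate}
\item[(a)] $\rho_j=G_j\cap G_{\pi(j)}$ is a ridge,
\item[(b)] for every $i$ the ridges $\rho_j$ with $j=i$ or $\pi(j)=i$ are
pairwise distinct,
\item[(c)] the vertex $u_j$ of $G_j$ outside $\rho_j$ satisfies $w(u_j)>w(u)$
for some vertex $u$ of $\rho_j$.
\end{enumerate}
If $\Delta$ is ordinarily connected, then all $\rho_j$ can be chosen ordinary.
\end{lem}

\begin{proof}
We first explore $\Delta$, starting from a facet $F_1$. As long as some facet
has not been reached, we choose a ridge $r$ which lies in a reached facet
$F^{(0)}$ and in an unreached facet. We then declare \emph{all} unreached
facets $F^{(1)},\dots,F^{(s)}$ containing $r$ to be reached. If $\Delta$ is
ordinarily connected, we only choose ordinary ridges.

List the vertices of $\Sigma$ as follows: first $c_{F_1}$, then
$c_r,c_{F^{(1)}},\dots,c_{F^{(s)}}$ for each step in turn, and finally all
remaining vertices. Let $w(u)$ be the position of $u$ in the list. Let $F$ be
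a facet which was reached through $r$. A ridge chosen before $r$ is not
contained in $F$, since otherwise $F$ would have been reached earlier. Hence
$c_r$ and $c_F$, in this order, are the two vertices of $\sd F$ with the
smallest values of $w$. On $\sd F_1$ the smallest value is taken at $c_{F_1}$.

We now order the facets of $\Sigma$, treating the facets of $\Delta$ in the
order of their barycenters in the list. To \emph{attach} a simplex to an
earlier one means to take it as the next $G_j$ and the earlier one as
$G_{\pi(j)}$. The complex $\sd F_1$ is a cone with apex $c_{F_1}$ over a
strongly connected complex. So we may start with any of its facets and attach
the others along ridges containing $c_{F_1}$.

Consider a step of the exploration. Since $n\ge2$, the complex $\sd r$ has two
distinct facets $\rho'$ and $\rho''$. Put $\rho^{(i)}=\rho'$ for odd $i$ and
$\rho^{(i)}=\rho''$ for even $i$. For $F=F^{(i)}$ with $i\ge1$ we proceed in
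three stages.
\begin{enumerate}
\item[(1)] Attach the facet of $\sd F$ containing $\rho^{(i)}$ to the facet of
$\sd F^{(i-1)}$ containing $\rho^{(i)}$.
\item[(2)] The facets of $\sd F$ containing $c_r$ form the join of the edge
$\{c_r,c_F\}$ with $\sd\partial r$. Attach the remaining ones among them along
ridges containing this edge.
\item[(3)] Attach all other facets of $\sd F$ along ridges containing $c_F$.
\end{enumerate}
The minimum of $w$ on the attached simplex is taken at $c_r$ in (1) and (2),
and at $c_F$ in (3). In each case this vertex lies in the attaching ridge,
which gives (c).

An attaching ridge containing some $c_F$ is ordinary and is used only once.
The two uses of $r$ by a facet $F^{(i)}$ with $0<i<s$ involve the distinct
ridges $\rho^{(i)}$ and $\rho^{(i+1)}$, and no ridge $r$ is chosen twice. This
gives (b). Finally, $\rho^{(i)}$ is ordinary if $r$ is ordinary.
\end{proof}

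\begin{lem}\label{real}
$\Sigma$ has an unfolding. It can be chosen ordinary if $\Delta$ is ordinarily
connected.
\end{lem}

\begin{proof}
We use the data of Lemma \ref{order} to build simplicial polytopes
$\Pi_j=\widetilde G_1\cup\dots\cup\widetilde G_j$, where $\varphi$ maps the
simplex $\widetilde G_i$ isomorphically onto $G_i$. Let $\widetilde G_1$ be
any $n$-simplex. Suppose that $\Pi_{j-1}$ has been constructed, and that its
proper faces are the proper faces of the $\widetilde G_i$ other than the
ridges along which simplices have been attached. Let $\widetilde\rho_j$ be the
face of $\widetilde G_{\pi(j)}$ over $\rho_j$. By (b) it is a face of
$\Pi_{j-1}$.

Let $\lambda$ be the affine function which agrees with $w\circ\varphi$ on
$\widetilde G_{\pi(j)}$. By (c) there is a point $q$ in the relative interior
of $\widetilde\rho_j$ with $\lambda(q)<w(u_j)$. Choose a point $v_j$ near $q$
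such that
\begin{equation}\label{open}
\begin{gathered}
\lambda(v_j)<w(u_j),\qquad v_j \text{ lies beyond } \widetilde\rho_j,\\
v_j \text{ lies beneath all other $(n-1)$-faces of } \Pi_{j-1}.
\end{gathered}
\end{equation}
Put $\widetilde G_j=\conv(\widetilde\rho_j,v_j)$ and $\varphi(v_j)=u_j$. Then
$\Pi_j$ is convex, and its proper faces are again as described.

Thus $\Pi=\Pi_N$ and the triangulation $B$ with facets $\widetilde G_j$
satisfy (i) and (ii) of Definition \ref{unfolding}. The interior ridges are
the $\widetilde\rho_j$. The inequalities in \eqref{open} therefore give (iii),
and the last assertion follows from Lemma \ref{order}.
\end{proof}

\begin{prop}\label{integral}
The unfolding of Lemma \ref{real} can be chosen integral.
\end{prop}

\begin{proof}
Let $A$ be the vertex set of $B$, and let $y_1,\dots,y_n\in\R^A$ be the
coordinate functions. The conditions \eqref{open} are open and invariant under
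affine isomorphisms. Hence there is an $\varepsilon>0$ such that we may
replace the $y_j$ by any vectors $z_j$ satisfying
$\|z_j-t_jy_j\|<\varepsilon t_j$ for some $t_j>0$.

Color $A$ with $0,\dots,n$ so that every facet carries all colors. This is
possible because $v_j$ can be given the color which is missing in
$\widetilde\rho_j$. Let $M$ be the number of ridges of $B$, and put
$z_0=(1,\dots,1)$. For a ridge $\rho$ let $Z_j(\rho)$ be the
$(j+1)\times n$ matrix obtained by restricting $z_0,\dots,z_j$ to the vertices
of $\rho$. We choose $z_1,\dots,z_n\in\Z^A$ successively, subject to the
following conditions:
\begin{enumerate}
\item[(1)] for $j\ge1$ the vector $z_j$ is congruent to the indicator vector
of the color $j$ modulo every prime $p\le M$,
\item[(2)] every $Z_j(\rho)$ has rank at least $j$ modulo every prime,
\item[(3)] if $j<n$, then every $Z_j(\rho)$ has rank $j+1$ over $\Q$.
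\end{enumerate}
These hold for $j=0$. Let $1\le j\le n$, and suppose that
$z_0,\dots,z_{j-1}$ have been chosen.

For $p\le M$ condition (2) follows from (1). Indeed, at least $j$ of the colors
$0,\dots,j$ occur in $\rho$, and the corresponding columns of $Z_j(\rho)$ are
independent modulo $p$.

By (3) there are only finitely many primes $p>M$ modulo which some
$Z_{j-1}(\rho)$ has rank less than $j$. At all other primes $p>M$ condition
(2) is automatic. Fix one of the exceptional primes. If $Z_{j-1}(\rho)$ has
rank less than $j$ modulo $p$, then by (2) its rank is $j-1<n$. The vectors of
$\F_p^A$ whose restriction to $\rho$ lies in its row space form a proper
subspace. There are at most $M<p$ such subspaces, so they do not cover
$\F_p^A$. We prescribe a residue of $z_j$ modulo $p$ outside their union.

By the Chinese remainder theorem, (1) and (2) now hold for all $z_j$ in a
coset of a subgroup of finite index in $\Z^A$. For large $t_j$ the ball of
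radius $\varepsilon t_j$ around $t_jy_j$ contains a point of this coset outside
any given finite set of proper subspaces of $\R^A$. So we can achieve (3) as
well. Condition (2) for $j=n$ says that all ridges are unimodular.
\end{proof}

\section{The ring of an unfolding}\label{ring}
We fix an integral unfolding of $\Sigma=\sd\Delta$, and we take it to be
ordinary if $\Delta$ is ordinarily connected. The map $\varphi$ identifies
every facet of $\Sigma$ with a lattice simplex whose proper faces are
unimodular. Let $\nu$, $\Delta'=\Sigma'$ and $h$ be as in Theorem \ref{kmw}.

Pulling $\Delta'$ back to each facet of $B$ we get a triangulation $T$ of
$\Pi$. The map $\varphi\colon T\to\Delta'$ is simplicial, injective on
simplices and bijective on facets. Put $\omega=w+\delta h$ with $\delta>0$
small. Then $\omega\circ\varphi$ is strictly convex on $T$: across a ridge
inside a facet of $B$ this is due to $h$, and across the other interior ridges
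it is due to $w$. After perturbing $\omega$, scaling it and adding a constant,
we may assume that its values on the vertex set $V$ of $\Delta'$ are positive
integers.

We replace $\Pi$ by $\nu\Pi$. Now $T$ is a unimodular triangulation with
respect to $\Z^n$, and every proper face of $\Pi$ is the $\nu$-th multiple of a
unimodular simplex. None of these data depends on a field.

For a face $\sigma$ of $\Pi$ let $M_\sigma$ be the monoid of lattice points in
the cone over $\{1\}\times\sigma$. The monoid algebra $E=K[M_\Pi]$, with basis
$\chi^m$ for $m\in M_\Pi$, is a domain graded by the first coordinate. Since
$T$ is unimodular, every $m\in M_\Pi$ has a unique expression
$m=\sum_v a_v(1,v)$ with $a_v\in\N$ such that the vertices $v$ with $a_v\ne0$
form a face of $T$. We associate to $m$ the monomial
\[
\mu(m)=\prod_v x_{\varphi(v)}^{a_v}\in S=K[x_u\colon u\in V],
\]
and we define the weight of $\chi^m$ to be the $\omega$-weight of $\mu(m)$.
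For a monomial $x^\alpha\in S$ put
\[
b_\alpha=\sum_{\mu(m)=x^\alpha}\chi^m\in E.
\]
Then $b_\alpha=0$ for $x^\alpha\in I_{\Delta'}$. The remaining $b_\alpha$ are
non-zero, because every face of $\Delta'$ is the image of a face of $T$. They
have disjoint supports, so they are linearly independent.

\begin{defn}
Let $\psi\colon S\to E$ be the homomorphism of $K$-algebras with
\[
\psi(x_u)=\sum_{\varphi(v)=u}\chi^{(1,v)}.
\]
We put $P=\Ker(\psi)$ and call $R=S/P$ the \emph{ring of the unfolding}.
\end{defn}

As $E$ is a graded domain, $P$ is a homogeneous prime ideal. The same is true
after any extension of $K$.

\begin{lem}\label{leading}
For every monomial $x^\alpha$ the element $\psi(x^\alpha)-b_\alpha$ is a linear
combination of elements $\chi^m$ of smaller weight than $x^\alpha$.
\end{lem}

\begin{proof}
Let $x^\alpha=x_{u_1}\cdots x_{u_k}$. Then $\psi(x^\alpha)$ is the sum of the
elements $\chi^m$ with $m=\sum_i(1,v_i)$, taken over all sequences
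$(v_1,\dots,v_k)$ of vertices of $T$ with $\varphi(v_i)=u_i$. Given such a
sequence, choose a facet $G$ of $T$ whose cone contains $m$. Let $\lambda_G$
be the affine function which agrees with $\omega\circ\varphi$ on $G$. The
weight of $\chi^m$ is
\[
\sum_i\lambda_G(v_i)\le\sum_i\omega(u_i).
\]
Equality forces all $v_i$ to lie in $G$. Conversely, if the $v_i$ lie in a
common simplex of $T$, then $\mu(m)=x^\alpha$. Since $\varphi$ is injective on
simplices, every $m$ with $\mu(m)=x^\alpha$ comes from exactly one sequence of
this kind. These sequences therefore contribute $b_\alpha$.
\end{proof}

\begin{lem}\label{gluing}
If the unfolding is ordinary, then the elements $b_\alpha$ span a subalgebra
$R'$ of $E$.
\end{lem}

\begin{proof}
The span $R'$ consists of the sums $\sum f_m\chi^m$ with $f_m=f_{m'}$ whenever
$\mu(m)=\mu(m')$. For $m=k(1,p)$ and $m'=k(1,p')$ with $k>0$ the latter
equation means that $\varphi(p)=\varphi(p')$.

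An interior point $p$ of $\Pi$ is the only point in its fiber. This is clear
if $p$ is interior to a facet of $B$. Otherwise $p$ is in the relative interior
of an interior ridge. The image of this ridge lies in only two facets of
$\Sigma$. So the fiber is contained in the two facets of $B$ which contain $p$,
and $\varphi$ is injective on each of them.

Hence distinct points $p,p'$ with the same image lie in the relative interiors
of proper faces $\sigma,\sigma'$ of $\Pi$ with
$\varphi(\sigma)=\varphi(\sigma')$. Consider any such pair of faces. Both are
$\nu$-th multiples of unimodular simplices. So the affine bijection
$\sigma\to\sigma'$ which commutes with $\varphi$ induces an isomorphism
$\iota\colon K[M_\sigma]\to K[M_{\sigma'}]$.

Let $r_\sigma\colon E\to K[M_\sigma]$ be the projection which sends $\chi^m$
to zero for $m\notin M_\sigma$. It is a ring homomorphism because $\sigma$ is
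a face. We have shown that $R'$ is the set of all $f\in E$ with
$\iota(r_\sigma(f))=r_{\sigma'}(f)$ for all these pairs, and this is a
subalgebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $<$ be a monomial order refining $\omega$. Let $0\ne f\in P$, and write
$\ini_\omega(f)=\sum f_\alpha x^\alpha$. Lemma \ref{leading} gives
$\sum f_\alpha b_\alpha=0$. Hence every monomial of $\ini_\omega(f)$ lies in
$I_{\Delta'}$, and we obtain
\begin{equation}\label{inclusion}
\ini_<(P)\subseteq I_{\Delta'}.
\end{equation}

(i): By \eqref{inclusion} and the unimodularity of $T$ we have
\[
H(K[\Delta'],k)\le H(R,k)\le H(E,k)=H(K[T],k).
\]
The complexes $\Delta'$ and $T$ have dimension $n$ and the same number of
facets. So the outer terms differ by $O(k^{n-1})$, and the module
$I_{\Delta'}/\ini_<(P)$ has Krull dimension at most $n$. Thus the two ideals in
\eqref{inclusion} agree after localization at any prime of dimension $n+1$.
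All minimal primes of $I_{\Delta'}$ have this dimension, and by \cite{KS} so do
all minimal primes of $\ini_<(P)$. This proves (i).

(ii): The algebra $R'$ of Lemma \ref{gluing} contains the elements
$\psi(x_u)$. Therefore $H(R,k)\le H(R',k)=H(K[\Delta'],k)$ for all $k$, and
\eqref{inclusion} is an equality.
\end{proof}

\begin{rem}
The rings $R\subseteq E$ have the same dimension and multiplicity, and hence
the same field of fractions. So the varieties in Theorem \ref{main} are
rational.
\end{rem}

\section{Cycles of top dimension}\label{cycles}
We prove the following more precise form of Theorem \ref{obstruction}. In this
section $\Delta$, $P$ and $\omega$ are unrelated to the preceding
construction.

\begin{thm}\label{lightest}
Let $P\subset S$ be a homogeneous prime ideal, let $\omega$ be a positive
integral weight function with $\ini_\omega(P)=I_\Delta$, and let
$n=\dim\Delta\ge1$. If $v$ is a vertex of $\Delta$ of minimal weight, then $v$
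lies in the support of every non-zero $n$-cycle of $\Delta$ over $K$.
\end{thm}

\begin{proof}
Let $c$ be the height of $P$ and let $x$ be the product of the variables of
$S$. Consider the canonical modules
\[
\Omega=\Ext^c_S(K[\Delta],xS)\quad\text{and}\quad
\widetilde\Omega=\Ext^c_{S[t]}(S[t]/\widetilde P,xS[t]).
\]
Both are graded by degree and by weight. Subscripts will refer to the degree.
The module $\widetilde\Omega$ is torsion-free over the domain
$S[t]/\widetilde P$. The long exact sequence for multiplication by $t$ gives
an injection $\widetilde\Omega/t\widetilde\Omega\to\Omega$.

Each $\widetilde\Omega_k$ is a finitely generated free $K[t]$-module. Inverting
$t$ shows that its rank is $H(\Ext^c_S(S/P,xS),k)$. By Theorem \ref{cv} and
local duality this number equals $H(\Omega,k)$. It follows that
\begin{equation}\label{fiber}
\widetilde\Omega/t\widetilde\Omega=\Omega.
\end{equation}

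As a multigraded module $\Omega$ is the kernel of the signed sum of
restriction maps
\[
\bigoplus_{F\text{ facet}}K[x_u\colon u\in F]\longrightarrow
\bigoplus_{r\text{ ridge}}K[x_u\colon u\in r];
\]
see \cite[Section 5.7]{BH}. So $\Omega_0$ is the space of $n$-cycles, and it
has weight zero. Every weight occurring in $\Omega_1$ is the weight of a
vertex. By \eqref{fiber} all weights in $\widetilde\Omega_1$ are at least
$\omega(v)$, and all weights in $t\widetilde\Omega_1$ are greater than
$\omega(v)$.

Let $z\in\Omega_0$ be a cycle whose support avoids $v$. Then $x_vz=0$. Lift
$z$ to an element $\widetilde z\in\widetilde\Omega_0$ of weight zero. The
product $x_v\widetilde z$ lies in $t\widetilde\Omega_1$ and has weight
$\omega(v)$, so it vanishes. Since $v$ is a vertex we have
$x_v\notin\widetilde P$. Torsion-freeness gives $\widetilde z=0$, and
hence $z=0$.
\end{proof}

The support of an $n$-cycle, viewed as a subset of $|\Delta|$, does not change
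under subdivision. So no subdivision can remove this obstruction.

\begin{ex}\label{skeleton}
Let $\Delta$ be the $n$-skeleton of a simplex with $n+3$ vertices, where
$n\ge2$. It is shellable, and in particular strongly connected. Given a point
$p\in|\Delta|$, choose a vertex $u$ of the smallest face containing $p$. The
faces which avoid $u$ form an $n$-sphere which misses $p$. By Theorem
\ref{obstruction} no subdivision of $\Delta$ has a Stanley-Reisner ideal which
is an initial ideal of a homogeneous prime ideal. The initial ideal in Theorem
\ref{main}(i) must therefore have embedded components.
\end{ex}

\section{Manifolds and straightening laws}\label{manifolds}
A triangulation of a compact connected manifold is ordinarily connected. So
Theorem \ref{main}(ii) applies to it.

\begin{cor}\label{cohomology}
Let $M$ be a compact connected triangulated manifold of dimension $n\ge2$,
possibly with boundary. There is a standard graded domain $R=S/P$ of dimension
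$n+1$ such that:
\begin{enumerate}
\item[(i)] the Stanley-Reisner ideal of a triangulation of $M$ is an initial
ideal of $P$,
\item[(ii)] for $i\le n$ the module $H^i_\mm(R)$ is concentrated in degree
zero and has the same dimension as $\widetilde H^{i-1}(M;K)$,
\item[(iii)] $R$ is Gorenstein if $M$ is a closed $K$-homology sphere.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Theorem \ref{main}(ii). The assertions (ii) and (iii) hold for the
Stanley-Reisner ring \cite[Sections 5.3 and 5.6]{BH}. The first of them passes
to $R$ by Theorem \ref{cv}. The second passes to $R$ because the Betti numbers
of $P$ are bounded by those of its initial ideal.
\end{proof}

For instance, a lens space with fundamental group $\Z/p$ yields domains which
are Gorenstein in characteristic different from $p$ and not Cohen-Macaulay in
characteristic $p$. They all have the same square-free initial ideal.

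Let $\widehat Q_\Delta$ be the poset of non-empty faces of a complex $\Delta$,
ordered by reverse inclusion, with a least element adjoined. We use
\cite[Lemma 3.1]{HQ}, which says the following. Give the variables of $S[t]$
positive degrees. Suppose that a homogeneous ideal $J\subset S[t]$ has a
Gr\"obner basis of elements $m_i-tg_i$ whose initial monomials $m_i$ generate
$I_\Delta$, and that no monomial of a $g_i$ is divisible by an $m_j$. Then
$S[t]/J$ is a graded algebra with straightening laws on $\widehat Q_\Delta$.

\begin{cor}\label{asl}
Let $\Delta$ be ordinarily connected of dimension at least two. There is a
subdivision $\Delta'$ such that $\widehat Q_{\Delta'}$ carries, over every
field, a graded algebra with straightening laws which is a domain. The order
complex of $\widehat Q_{\Delta'}$ without its least element is homeomorphic to
$|\Delta|$.
\end{cor}

\begin{proof}
Let $P$, $\omega$ and $<$ be as in Section \ref{ring}. The reduced Gr\"obner
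basis of $P$ consists of elements $m_i-f_i$, where the $m_i$ generate
$I_{\Delta'}$ and no monomial of $f_i$ lies in $I_{\Delta'}$. The proof of
\eqref{inclusion} shows that all monomials of $f_i$ have smaller weight than
$m_i$. Hence their homogenizations are of the form $m_i-tg_i$. They are a
Gr\"obner basis of the prime ideal $\widetilde P$ with initial monomials
$m_i$. We grade $S[t]$ by weight and apply the lemma just quoted. The order
complex in question is $\sd\Delta'$.
\end{proof}

The grading in Corollary \ref{asl} need not be standard, as is also the case
for the example in \cite{HQ}.

\begin{rem}\label{gap}
We do not obtain a complete list of the polyhedra of square-free initial ideals
of prime ideals. An ordinarily connected complex has at most one $n$-cycle up
to scalars, whereas Theorem \ref{obstruction} permits many cycles through a
common vertex. Our results do not decide the strongly connected complexes which
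satisfy that condition without being ordinarily connected. If an interior ridge
of an unfolding lies over a ridge in three or more facets, then a face of $\Pi$
may have to be glued to a wall in the interior of $\Pi$. The projection to such
a wall is not a ring homomorphism, and the proof of Lemma \ref{gluing} breaks
down. We also make no claim about which triangulations occur without
subdivision.
\end{rem}

\begin{thebibliography}{99}
\bibitem{HQ} T. Hibi and A. A. Qureshi, \emph{An algebra with straightening
laws which is an integral domain and which is not Cohen--Macaulay},
arXiv:2611.28761.
\end{thebibliography}

\end{document}
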